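\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}

\newcommand{\MMS}{\mathsf{MMS}}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Randomized Online Allocation of Goods:\\ Constant-Factor Maximin Share Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Indivisible goods arrive in an arbitrary order, and each must be given at once to one of $n$ agents with additive valuations.
Deterministic algorithms cannot approximate the maximin share (MMS) within a constant.
For $n\ge 3$ the best ratio is $0$ when the agents' total values are known, and it is $\Theta(1/\log n)$ when their maximin shares are known.
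We show that randomization against an oblivious adversary breaks the logarithmic barrier.
Given the maximin shares, our algorithm guarantees all agents simultaneously a constant fraction of their shares with probability $0.999$.
More generally, the optimal ratio achievable with probability $1-\delta$ is $\Theta(1/\log(2+\min\{n,\log(1/\delta)\}))$.
We also consider algorithms that know nothing about the future.
With high probability, such an algorithm can give every agent her full $1$-out-of-$(2+o(1))n$ maximin share, and a $(1-o(1))\epsilon$ fraction of her $1$-out-of-$(1+\epsilon)n$ share.
The latter is optimal up to a constant factor, and no deterministic algorithm guarantees a positive fraction of any $1$-out-of-$d$ share.
\end{abstract}

\section{Introduction}

Many resources must be shared before it is known what else will become available.
A food bank forwards each donation on the day it comes in, and a computing cluster assigns each idle slot when it opens.
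The recipients value these resources differently, and each should end up with a fair portion of the whole.

For indivisible goods, the standard measure of a fair portion is the \emph{maximin share} (MMS) of Budish~\cite{Budish}.
It is the largest value $x$ such that the agent can split the goods into $n$ bundles, each worth at least $x$ to her.
When valuations are identical, approximating it online is the \emph{machine covering} problem.
There, the best deterministic ratio is $1/n$~\cite{Woeginger}.
Randomization gives at most $O(1/\sqrt n)$ in expectation, whereas knowing the optimum in advance gives a constant~\cite{AE}.

Zhou, Bai and Wu~\cite{ZBW} studied agents with different valuations whose total values are known.
They proved that no deterministic algorithm has a positive ratio when $n\ge3$, and asked for a mild condition under which competitive algorithms exist.
Berlin, Eden and Feldman~\cite{BEF} recently considered the case in which the maximin shares themselves are known.
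They showed that the optimal deterministic ratio is $(1\pm o(1))/\ln n$, even if the totals are known as well.
Thus even the exact value of the benchmark does not yield a constant.
In this paper we ask whether randomized algorithms can achieve one.

\subsection{Our Results}

Our algorithms are randomized, and the instance is fixed in advance.
Every guarantee concerns the realized allocation and holds for all agents at the same time.
No bound depends on the number of goods or on the range of their values.

Our main result determines the optimal ratio when the shares are known (Theorems~\ref{thm:hard} and~\ref{thm:main}).
For $n\ge2$ and $0<\delta\le1/2$, the largest $\alpha$ for which an $\alpha$-MMS allocation can be guaranteed with probability $1-\delta$ is
\[
\Theta\left(\frac{1}{\log\big(2+\min\{n,\log(1/\delta)\}\big)}\right).
\]
In particular, a constant ratio is achievable with any fixed confidence, and hence in expectation.
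To our knowledge, this is the first constant-factor MMS guarantee for general additive valuations and arbitrary arrival order that uses only one number per agent.
Constant-factor estimates of the shares suffice.
We have not optimized the constant, which is $1/320$ for $\delta=10^{-3}$, so the improvement over~\cite{BEF} is asymptotic.

We then remove all advance information.
A constant fraction of the MMS is now impossible, so we use the $1$-out-of-$d$ share, in which the agent splits the goods into $d\ge n$ bundles.
This relaxation does not help deterministic algorithms at all (Theorem~\ref{thm:det}).
Assigning goods uniformly at random needs $d=\Omega(n\log n)$, already for $d$ equal goods.
We show that $d=n+O((n\log n)^{2/3})$ suffices for a positive ratio with high probability, and that $d=(2+o(1))n$ suffices for the full share (Corollary~\ref{cor:ordinal}).
In between, the optimal ratio for $d=(1+\epsilon)n$ is $\Theta(\epsilon)$.
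As a consequence, a positive fraction of the original MMS can be guaranteed without any information with probability $\exp(-o(n))$ (Theorem~\ref{thm:subexp}).
We do not determine the optimal probability for this last problem.
Table~\ref{tab:results} collects the bounds.

\begin{table}[htb]
\centering
\caption{Guarantees for $n\ge3$. Randomized bounds hold with probability $1-\delta$, where $\delta<1/2$. In the last two rows $\delta=1/\mathrm{poly}(n)$, $\epsilon\in(0,1)$ is fixed and $n$ is large.}
\label{tab:results}
\small
\begin{tabular}{|c|c||c|c|}
\hline
Known in advance & Benchmark & Deterministic & Randomized \\ \hline\hline
totals & MMS & $0$~\cite{ZBW} & $O(1/n)$ \\ \hline
shares & MMS & $\Theta(1/\log n)$~\cite{BEF} & $\Theta(1/\log(2+\min\{n,\log\frac1\delta\}))$ \\ \hline
nothing & $1$-out-of-$(1+\epsilon)n$ & $0$ & $\Theta(\epsilon)$ \\ \hline
nothing & $1$-out-of-$(2+o(1))n$ & $0$ & $1$ \\ \hline
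\end{tabular}
\end{table}

The logarithm in the deterministic bound has a simple source.
Suppose that large goods are handed out by priority.
The agent who is $j$-th from the bottom is then owed a $1/j$ fraction of her small goods, and these fractions sum to $\ln n$.
We draw the priorities at random.
An agent starts collecting only when the value $\sigma$ of the small goods she has seen is comparable to her rank, and she then collects at a rate proportional to $1/\sigma$.
She has started with probability $O(\sigma/n)$, so the expected total rate on \emph{every} good is constant.

Several ingredients come from earlier work.
The priority rule for large goods, the harmonic weights that we use for the lowest ranks, and the adaptive adversary behind Theorem~\ref{thm:hard} are due to Berlin et al.~\cite{BEF}.
The device of passing a good along a line of agents, each of whom takes one random good from every group of similar goods, is due to Chen and Long~\cite{CL}.
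We control the dependence between agents with an inequality of Carlen, Lieb and Loss~\cite{CLL}.

\subsection{Other Related Works}

Chen and Zhu~\cite{CZ} also study deterministic algorithms with information about the shares.
If every agent's entire multiset of values is known, offline share guarantees carry over to the online setting~\cite{NPT}.
Without information, Neoh and Teh~\cite{NT} rule out many fairness notions against adaptive adversaries.
Against oblivious adversaries, Chen and Long~\cite{CL} and Cohen, Teh and Wooldridge~\cite{CTW} approximate proportionality up to one good, a notion that an empty bundle may satisfy.
The latter paper also bounds the probability of a positive MMS approximation by $5/6$, and that of a positive EF1 approximation by $\exp(-\Omega(n))$.
Theorem~\ref{thm:subexp} shows that the exponential bound does not extend to MMS.

When the agents arrive online and the goods are known, Chawla et al.~\cite{CHKMS} obtain a constant MMS approximation with constant probability.
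For online chores without information, the trivial deterministic ratio $n$ is optimal~\cite{SS,STWZ}.
Offline, $1$-out-of-$d$ shares go back to Budish~\cite{Budish}; see~\cite{HSS,EG} for later guarantees.

\section{Preliminaries}

There is a set $N$ of $n\ge2$ agents and a set $M$ of goods $e_1,\dots,e_m$, indexed by arrival time.
Agent $i$ has a nonnegative additive valuation $v_i$ and receives a bundle $X_i$.
An instance is \emph{normalized} if $v_i(M)=n$ for all $i$.
We write $[k]=\{1,\dots,k\}$ and $H_k=\sum_{j\le k}1/j$.

\begin{definition}[Maximin Shares]
The $1$-out-of-$d$ maximin share $\MMS_i^d$ is the maximum of $\min_{j}v_i(P_j)$ over all partitions $(P_1,\dots,P_d)$ of $M$.
We set $\MMS_i=\MMS_i^n$.
An allocation is $\alpha$-$\MMS^d$ if $v_i(X_i)\ge\alpha\cdot\MMS_i^d$ for every agent $i$, and we say $\alpha$-MMS when $d=n$.
\end{definition}

A set $S$ of goods meets at most $|S|$ bundles of an optimal partition. Hence
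\begin{equation}\label{eq:remove}
v_i(M\setminus S)\ge(d-|S|)\cdot\MMS_i^d\qquad\text{for all }S\subseteq M.
\end{equation}

\paragraph{Online Setting.}
The algorithm knows $n$ but not $m$.
It learns the values of a good when that good arrives, and must allocate it irrevocably before the next arrival.
The adversary is \emph{oblivious}: the instance does not depend on the algorithm's random choices.

\medskip
The only nonstandard tool we need is the following inequality for permanents, written in probabilistic form.

\begin{lemma}[Carlen, Lieb and Loss~\cite{CLL}]\label{lem:cll}
Let $\rho$ be a uniformly random permutation of $[k]$, and let $F_1,\dots,F_k$ be nonnegative functions on $[k]$. Then
\[
\E\prod_{a=1}^kF_a(\rho(a))\le\prod_{a=1}^k\Big(\frac1k\sum_{p=1}^kF_a(p)^2\Big)^{1/2}.
\]
\end{lemma}

Taking some of the functions equal to $1$ gives the same bound for a uniformly random injection into $[k]$.

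\section{Allocation with Known Shares}

In this section the algorithm is given numbers $\tau_i\le\MMS_i$ in advance and aims for $v_i(X_i)\ge\alpha\tau_i$.
We first limit what can be achieved, even when $\tau_i=\MMS_i$, and then give a matching algorithm.

\subsection{Upper Bound on the Ratio}

We run the adaptive adversary of~\cite{BEF} on $k$ of the agents.
An oblivious adversary knows neither which agents to attack nor how the algorithm responds, so it guesses both.

\begin{theorem}\label{thm:hard}
Let $3\le k\le n$.
For every randomized online algorithm there is a normalized instance with $\MMS_i=1$ for all $i$ on which, with probability at least $\exp(-2k^3)$, some agent receives value at most $6/H_k$.
\end{theorem}

\begin{proof}
Let $T=k^2$, $\Lambda=\sum_{t=0}^{T-1}1/(k+t)$ and $\beta=2/(\Lambda H_k)$.
Then $\Lambda\ge\ln(k+1)$, so $\beta\le1$ and $H_T\le3\Lambda$.
Give every agent an independent uniform \emph{role} in $[k]$.
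Independently, draw a uniform sequence $g\in\{0,\dots,k\}^T$, and let $x_r(t)$ count the occurrences of $r$ among $g_1,\dots,g_t$.
Agents with the same role have the same valuation. The goods arrive in three phases.
\begin{enumerate}
\item There are $n-k$ goods of value $1$ to everyone.
\item There are $T$ goods. For $0\le t<T$, the $(t+1)$-st has \emph{tentative} value $\beta/(1+x_r(t))$ for role $r$.
Each role fills $k$ bags of capacity $1$, one after another.
The actual value of the good is the minimum of its tentative value and the room left in the current bag, and it is $0$ if all bags are full.
\item There are $k$ goods. The $j$-th is worth, to each role, the room left in that role's $j$-th bag.
\end{enumerate}
Every agent can split the goods into $n$ bundles of value exactly $1$, so $v_i(M)=n$ and $\MMS_i=1$.

Let $R_r$ be the total tentative value for role $r$. By the Cauchy--Schwarz inequality,
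\[
\Lambda^2\le\frac{R_r}{\beta}\sum_{t=0}^{T-1}\frac{1+x_r(t)}{(k+t)^2}.
\]
Since $\sum_r(1+x_r(t))\le k+t$, we obtain $\sum_r1/R_r\le1/(\beta\Lambda)=H_k/2$.
Hence for some $h\in[k]$, the $h$-th smallest $R_r$ is at least $2h$.
A full bag accounts for less than $2$ in tentative value, and a partly filled one for less than $1$.
So at least $k-h+1$ roles fill $h$ bags, and these roles have positive value for at most the last $k-h$ goods of phase~3.

Fix the algorithm's random choices.
At least $k$ agents receive nothing in phase~1; call the first $k$ of them \emph{targets}.
The targets do not depend on the roles or on $g$, so they have distinct roles with probability $k!/k^k\ge\exp(-k)$.
Call $g$ \emph{correct} if each $g_t$ is the role of the recipient of the $t$-th good of phase~2 when that recipient is a target, and is $0$ otherwise.
That good depends only on $g_1,\dots,g_{t-1}$ and the roles.
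Thus, given the roles, $g$ is correct with probability $(k+1)^{-T}\ge\exp(-k^3)$.

Suppose that both events occur.
Then some target gets no value in phase~3.
The $a$-th good she receives in phase~2 is worth at most $\beta/a$ to her, so her total is at most $\beta H_T\le6/H_k$.
Averaging over the random instance proves the theorem.
\end{proof}

Take $k=\min\{n,\lfloor(\frac13\ln\frac1\delta)^{1/3}\rfloor\}$.
If $k\ge3$, no ratio above $6/H_k$ is achievable with probability $1-\delta$.
Otherwise $\min\{n,\ln(1/\delta)\}$ is bounded, and the trivial limit $\alpha\le1$ applies.
This gives the upper bound stated in the introduction.

\subsection{The Randomized Algorithm}

We scale the valuations so that $\tau_i=1$.
If $\tau_i=0$, the agent needs nothing, and we replace her valuation by zero.
Given $\delta\in(0,1/2]$, let
\[
J=\lceil40\ln(25/\delta)\rceil,\qquad K=\min\{n,2J^3\},\qquad\kappa=\max\{20,\lceil H_K\rceil\},\qquad\alpha=\frac1{16\kappa}.
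\]
A good $e$ is \emph{large} to agent $i$ if $v_i(e)\ge\alpha$, and \emph{small} if $0<v_i(e)<\alpha$.
For a small good $e$, let $\sigma_i(e)$ be the total value of the goods small to $i$ that have arrived up to and including $e$, whoever received them.
The \emph{windows} of agent $i$ are
\[
W_{i,h}=\{e\text{ small to }i:\ 2^{h-1}<\sigma_i(e)\le2^h\},\qquad h=0,1,2,\dots
\]
They depend only on the instance.

\paragraph{Algorithm for Known Shares.}
Draw a uniformly random bijection $\pi:N\to[n]$, and call $\pi(i)$ the \emph{rank} of $i$.
An agent is \emph{low} if her rank is at most $K$, and \emph{high} otherwise.
A good $e$ is \emph{reserved} if, for some agent $i$ with $\pi(i)\le2J$, it is small to $i$, $\sigma_i(e)\le J$ and $v_i(e)\ge1/J$.
Each such agent reserves at most $J^2$ goods, so at most $2J^3$ goods are reserved.

Each agent may claim one large good.
High agents also collect small goods by the following \emph{quota rule}.
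The goods that agent $i$ examines in $W_{i,h}$ are sorted into classes $c=0,1,\dots$, where class $c$ contains the values in $[\alpha2^{-c-1},\alpha2^{-c})$.
Each class is cut, in arrival order, into groups of $\kappa2^h$ goods.
When a group begins, she draws an independent uniform position in $[\kappa2^h]$, and she takes the good that appears in that position.
The low agents share what remains (see Algorithm~\ref{alg:known}).

\begin{algorithm}[htb]
\caption{Algorithm-for-Known-Shares}\label{alg:known}
Draw the ranks $\pi$ and set $X_i\gets\emptyset$ for all $i\in N$\;
\For{each arriving good $e$}{
  \eIf{$e$ is large to some agent who has not yet claimed a good}{
    the highest-ranked such agent \emph{claims} $e$ and receives it\;
  }{
    \If{$e$ is not reserved}{
      \For{each high agent $i$ in decreasing order of rank, until $e$ is taken}{
        \If{$e\in W_{i,h}$ for some $h$ with $\pi(i)<2^{h+1}$}{
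          $i$ \emph{examines} $e$, and \emph{takes} it if the quota rule selects it\;
        }
      }
    }
    \If{$e$ is still unallocated (we call it a \emph{leftover})}{
      let $A$ be the set of low agents $i$ with $v_i(X_i)<\alpha$\;
      give $e$ to an agent in $A$ maximizing $v_i(e)/\pi(i)$, or to anyone if $A=\emptyset$\;
    }
  }
}
\end{algorithm}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:known} runs in polynomial time.
On every instance with $\tau_i\le\MMS_i$ for all $i$, with probability at least $1-\delta$ it gives every agent value at least $\alpha\tau_i$, where
\[
\alpha=\Omega\big(1/\log(2+\min\{n,\log(1/\delta)\})\big).
\]
For $\delta=10^{-3}$ we have $\alpha=1/320$ for every $n$.
\end{theorem}

The ranks alone determine which goods are claimed and which are reserved.
The goods that a high agent examines are determined by the ranks and by the draws of the agents ranked above her.
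We use these facts throughout the next three lemmas.

\begin{lemma}\label{lem:claim}
Let agent $i$ have $\tau_i>0$ and exactly $n-u$ large goods.
Her small goods have total value at least $u$.
If she never claims a good, then $\pi(i)\le u$, and fewer than $u$ of her small goods are claimed.
\end{lemma}

\begin{proof}
The first statement is~\eqref{eq:remove} with $S$ the set of her large goods.
If she never claims, each of her large goods is claimed by a different agent of higher rank, so $n-u\le n-\pi(i)$.
Moreover, at most $n-1$ goods are claimed in total, and $n-u$ of them are large to her.
\end{proof}

\begin{lemma}\label{lem:quota}
The quota rule of a high agent $\ell$ has the following properties.
\begin{enumerate}
\item[(a)] If the goods she examines in $W_{\ell,h}$ are worth at least $2^h/4$ to her, she takes value at least $\alpha$.
\item[(b)] Condition on the ranks and on the draws of all agents above her. For any fixed numbers $z_e\ge0$,
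\[
\E\prod_{e\text{ taken by }\ell}(1+z_e)\le\exp\Big(\sum_h\ \sum_{e\in W_{\ell,h}\text{ examined by }\ell}\frac{z_e}{\kappa2^h}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each class has at most one incomplete group.
These groups are worth at most $\kappa2^h\sum_{c\ge0}\alpha2^{-c}=2^h/8$ together, so the complete groups are worth at least $2^h/8$.
The good taken from a complete group carries at least a $1/(2\kappa2^h)$ fraction of the group's value.
She therefore takes at least $1/(16\kappa)=\alpha$.

(b) The conditioning fixes her groups, and their positions are independent.
A group $G\subseteq W_{\ell,h}$, complete or not, contributes the factor $1+\sum_{e\in G}z_e/(\kappa2^h)$.
Now use $1+x\le\exp(x)$.
\end{proof}

Consider an agent $i$ with $\tau_i>0$ and $n-u$ large goods, where $u\ge1$.
Let $D=2^h$ be the power of two with $D\le u<2D$, and call $W=W_{i,h}$ her \emph{critical window}.
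Her small goods are each worth less than $\alpha$ and together at least $D$, so
\begin{equation}\label{eq:window}
D/2-\alpha<v_i(W)<D/2+\alpha.
\end{equation}
The critical window does not depend on any random choice.
The key step is to show that the quotas of other agents leave enough of it.

\begin{lemma}\label{lem:loss}
Let $Y$ be the value to $i$ of the goods in $W$ that are taken, under the quota rule, by agents ranked above $i$.
For every rank $j\le u$,
\[
\Pr[\,Y>0.21D\mid\pi(i)=j\,]\le\exp(-\max\{j,J\}/20).
\]
\end{lemma}

\begin{proof}
If there are no high agents then $Y=0$, so assume $K=2J^3$.
Condition on $\pi(i)=j$ throughout, and let $\lambda=\max\{j,J\}/(2D)$.

We first check that $\lambda v_i(e)\le1$ for every unreserved $e\in W$.
Recall that $j<2D$.
If $D\ge J$, then $\lambda\le1$.
If $D<J$, then $j<2J$ and $\sigma_i(e)\le J$, so an unreserved good has $v_i(e)<1/J$, while $\lambda\le J$.
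Consequently $\exp(\lambda v_i(e))-1\le1.72\,\lambda v_i(e)$ for all these goods.

For an agent $\ell\ne i$, a good $e$ and a rank $p$, define
\[
r_\ell(e,p)=\begin{cases}1/(\kappa2^g)&\text{if }e\in W_{\ell,g}\text{ and }\max\{j,K\}<p<2^{g+1},\\0&\text{otherwise,}\end{cases}
\qquad f_\ell(p)=\sum_{e\in W}v_i(e)\,r_\ell(e,p).
\]
Each good lies in at most one window of $\ell$.
Hence $r_\ell(e,p)\le2/(\kappa\max\{j,J\})$ and $\sum_pr_\ell(e,p)\le2/\kappa$.
Since $v_i(W)\le D$, this gives
\begin{equation}\label{eq:f}
\lambda f_\ell(p)\le\frac1\kappa\le\frac1{20}\qquad\text{and}\qquad\sum_pf_\ell(p)\le\frac{2v_i(W)}\kappa.
\end{equation}

Fix the ranks.
Set $z_e=\exp(\lambda v_i(e))-1$ for unreserved $e\in W$, and $z_e=0$ otherwise.
Apply Lemma~\ref{lem:quota}(b) to the high agents above $i$, starting from the lowest-ranked one.
The bound for agent $\ell$ is at most $\exp(1.72\lambda f_\ell(\pi(\ell)))$, whatever the draws above her are. Therefore
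\[
\E[\exp(\lambda Y)\mid\pi]\le\prod_{\ell\ne i}\exp\big(1.72\,\lambda f_\ell(\pi(\ell))\big).
\]
The ranks of the other agents form a uniform bijection onto $[n]\setminus\{j\}$.
We apply Lemma~\ref{lem:cll}, the inequality $\exp(3.44x)\le1+4x$ for $0\le x\le1/20$, and~\eqref{eq:f}:
\[
\E\exp(\lambda Y)\le\prod_{\ell\ne i}\Big(1+\frac{4\lambda}{n-1}\sum_{p\ne j}f_\ell(p)\Big)^{1/2}\le\exp\Big(\frac{4\lambda v_i(W)}\kappa\Big)\le\exp(0.11\,\lambda D).
\]
The last step uses~\eqref{eq:window} and $\kappa\ge20$.
By Markov's inequality, $Y>0.21D$ has probability at most $\exp(-\lambda D/10)$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An agent who claims a good receives at least $\alpha$.
Let $i$ be an agent with $\tau_i>0$ who never claims, and let $j$ be her rank.
By Lemma~\ref{lem:claim}, $j\le u<2D$, and the claimed goods of $W$ are worth less than $2\alpha D$ to her.
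We show that $Y\le0.21D$ implies $v_i(X_i)\ge\alpha$.
Since $\alpha\le1/320$, inequality~\eqref{eq:window} gives
\begin{equation}\label{eq:slack}
v_i(W)-4\alpha D-0.21D\ge D/4.
\end{equation}

Suppose that $i$ is high.
At most $2J^3=K<j<2D$ goods are reserved, so the reserved goods of $W$ are worth less than $2\alpha D$ to her.
Since $j<2^{h+1}$, she examines every good of $W$ that is not claimed, reserved or taken above her.
By~\eqref{eq:slack} these goods are worth at least $D/4$, and Lemma~\ref{lem:quota}(a) applies.

Suppose that $i$ is low and ends with value below $\alpha$.
Every good of $W$ that is neither claimed nor taken is a leftover.
By~\eqref{eq:slack}, the leftovers are worth at least $D/4>j/8$ to her.
She belongs to $A$ at all times, so each leftover $e$ goes to some $\ell\in A$ with $v_i(e)\le j\,v_\ell(e)/\pi(\ell)$.
At that moment $\ell$ has not claimed a good, so $e$ is not large to $\ell$.
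Each low agent thus receives leftovers worth less than $2\alpha$ to herself.
The leftovers are then worth at most $2\alpha jH_K\le j/8$ to $i$, a contradiction.

By Lemma~\ref{lem:loss}, the agent of rank $j$ fails with probability at most $\exp(-\max\{j,J\}/20)$.
Summing over the ranks, the failure probability is at most
\[
(J+20)\exp(-J/20)\le25\exp(-J/40)\le\delta.
\]
The bound on $\alpha$ follows from $H_K\le1+\ln\min\{n,2J^3\}$.
For $\delta=10^{-3}$ we have $J=406$ and $H_K<20$.
Each arrival updates only a constant number of counters per agent.
\end{proof}

The analysis for agent $i$ uses only her own estimate $\tau_i$.
Hence an agent whose estimate is too high cannot invalidate the guarantee of the others.

\section{Allocation without Known Shares}

We now withhold the shares and compare with $\MMS^d$.
The algorithm uses no advance information, whereas the impossibility results hold even for normalized instances.

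\subsection{Upper Bounds on the Ratio}

The first bound extends the impossibility result of~\cite{ZBW} to every $d$, using a standard binary search construction.

\begin{theorem}\label{thm:det}
For $n\ge3$, any $d$ and any $\alpha>0$, no deterministic online algorithm is $\alpha$-$\MMS^d$ on all normalized instances.
\end{theorem}

\begin{proof}
Let $T=2d$ and $R>\max\{1,T/\alpha\}$.
For $t\le T$ let $v_i(e_t)=\gamma R^{y_i(t)}$, where $y_i(1)=0$.
Set $y_i(t+1)=y_i(t)+2^{T-t}$ if $i$ receives $e_t$, and $y_i(t+1)=y_i(t)-2^{T-t}$ otherwise.
The constant $\gamma>0$ is small enough that one final good can bring every total to $n$.

Each step of $y_i$ exceeds the sum of all later steps by at least $1$.
So among the first $T$ goods, every good that $i$ misses is worth at least $R$ times every good she receives.
At most one agent receives more than $d$ of these goods, and one agent receives the final good.
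Let $i$ be neither of them.
She misses at least $d$ of the first $T$ goods, so $\MMS_i^d>0$ and $v_i(X_i)\le(T/R)\MMS_i^d<\alpha\MMS_i^d$.
\end{proof}

The second bound adapts the classical hard instance for machine covering.

\begin{theorem}\label{thm:tradeoff}
Let $r=d-n+1$ satisfy $1\le r\le n-2$, and let $\alpha>1/\lfloor d/(2r)\rfloor$.
For every randomized online algorithm there is a normalized instance with identical valuations on which the allocation is $\alpha$-$\MMS^d$ with probability at most $1/2$.
\end{theorem}

\begin{proof}
Begin with $d$ goods of value $\gamma=1/(2d)$.
Let $\mathcal E$ be the event that at least $n-1$ agents receive one of them.

In the first instance, a single further good completes the total.
All shares are positive, so the algorithm fails unless $\mathcal E$ occurs.

In the second instance, $n-r-1$ equal goods complete the total.
They fill all but $2r$ of the $d$ bundles, so $\MMS_i^d\ge\gamma\lfloor d/(2r)\rfloor$.
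If $\mathcal E$ occurs, at most $r$ agents hold two or more of the initial goods.
At least $r+1$ agents receive no later good, so one of them has value at most $\gamma$, and the algorithm fails.
One of the two instances therefore has failure probability at least $1/2$.
\end{proof}

This bound is $O(1/n)$ for $d=n$, and $O(\epsilon)$ for $d=\lceil(1+\epsilon)n\rceil$ with fixed $\epsilon$.
It also shows that the full share requires $d>(4n-4)/3$ when $n$ is large.

\subsection{The Randomized Algorithm}

We compete with the benchmark
\[
\varphi_i(q)=\frac1q\min_{|S|<q}v_i(M\setminus S),
\]
which is nonincreasing in $q$. Given $\delta\in(0,1/2]$, let
\[
L=\lceil\ln(2n/\delta)\rceil,\quad\xi=\min\{1,(L^2/n)^{1/3}\},\quad k=\lceil160L/\xi^2\rceil,\quad B=\lceil(1+\xi)n\rceil+k,
\]
and let $q=B+3kL+1$. Then $q=n+O((nL)^{2/3}+L^2)$.

\paragraph{Algorithm without Known Shares.}
Every agent privately places a copy of each good into one of $B$ \emph{bags}.
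She chooses uniformly among her $k$ least valuable bags, with ties broken by index; we call these bags her \emph{shortlist}.
One of her bags, drawn at the start, is her \emph{own bag}, and she should receive the goods placed in it.
She is a \emph{candidate} for a good if her own bag is on the shortlist when the good arrives.
We correlate the choices of the candidates so that they do not conflict (see Algorithm~\ref{alg:free}).
A good with more than $k$ candidates is \emph{congested}.

\begin{algorithm}[htb]
\caption{Algorithm-without-Known-Shares}\label{alg:free}
Each agent starts with $B$ empty bags and draws her own bag uniformly and independently\;
\For{each arriving good $e$}{
  each agent orders her shortlist by index, moving her own bag to the front if it is listed\;
  \eIf{$e$ is not congested}{
    give the candidates \emph{tickets} in $[k]$ by a uniformly random injection\;
    give all other agents independent uniform tickets in $[k]$\;
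    allocate $e$ to the candidate with ticket $1$, or to anyone if there is none\;
  }{
    give all agents independent uniform tickets in $[k]$, and allocate $e$ to anyone\;
  }
  each agent puts a copy of $e$ into the shortlisted bag whose position equals her ticket\;
}
\end{algorithm}

\begin{theorem}\label{thm:free}
Algorithm~\ref{alg:free} runs in polynomial time.
On every instance, with probability at least $1-\delta$ it satisfies $v_i(X_i)\ge\varphi_i(q)$ for all agents $i$.
\end{theorem}

Let $Z_i^s$ be the state of agent $i$ after $s$ goods, consisting of the index of her own bag and the contents of all her bags.
Given the entire history, her next ticket is uniform.
Thus $(Z_i^s)_s$ is a Markov chain in which each good enters a uniformly random shortlisted bag.
In particular, the contents of her bags are independent of which bag is her own, and she is a candidate for any given good with probability $k/B$.
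The chains of different agents are dependent, but the number of candidates is still concentrated.

\begin{lemma}\label{lem:congestion}
Each good is congested with probability at most $\exp(-10L)$.
\end{lemma}

\begin{proof}
Fix $e_t$. Let $I_i$ indicate that $i$ is a candidate for $e_t$, and let $C=\sum_iI_i$.
For $0\le s<t$ define
\[
g_i^s(z)=\E\big[(B/n)^{I_i}\mid Z_i^s=z\big]\qquad\text{and}\qquad\Phi_s=\prod_{i\in N}g_i^s(Z_i^s)^{1/2}.
\]
Condition on the history after $s<t-1$ goods.
The $i$-th factor of $\Phi_{s+1}$ is a function $F_i$ of her next ticket, and $\frac1k\sum_pF_i(p)^2=g_i^s(Z_i^s)$ by the Markov property.
Apply Lemma~\ref{lem:cll} to the tickets drawn by the injection, and Jensen's inequality to the independent ones.
This shows that the conditional expectation of $\Phi_{s+1}$ is at most $\Phi_s$.

The initial states are independent. Hence, with $x=1-n/B$,
\[
\E(B/n)^{C/2}=\E\Phi_{t-1}\le\E\Phi_0\le\Big(1+\frac kB\Big(\frac Bn-1\Big)\Big)^{n/2}\le\exp(kx/2).
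\]
Markov's inequality gives $\Pr[C>k]\le\exp(kx/2)(1-x)^{k/2}\le\exp(-kx^2/4)$.
Finally, $x\ge\xi/2$ and $k\xi^2\ge160L$.
\end{proof}

Fix an agent $i$ and let $\theta=\varphi_i(q-1)$.
We may assume $\theta>0$, since otherwise $\varphi_i(q)=0$.
Give each good the \emph{weight} $w(e)=\min\{v_i(e)/\theta,1\}$.
Let $P$ be the shortest prefix of the input with
\begin{equation}\label{eq:prefix}
v_i(P\setminus S)\ge(q-1)\theta\qquad\text{whenever }|S|<q-1.
\end{equation}
The prefix without its last good violates~\eqref{eq:prefix}, so $w(P)<2q$.

\begin{lemma}\label{lem:own}
With probability at least $1-\exp(-L)$, the own bag of agent $i$ is worth at least $\theta$ to her once $P$ has arrived.
\end{lemma}

\begin{proof}
Call a bag \emph{deficient} if it is worth less than $\theta$.
Call a good \emph{early} if at least $k$ bags are deficient when it arrives, and \emph{late} otherwise.
Every early good enters a deficient bag.
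At most $B$ early goods lift a bag to $\theta$ or more, and the other early goods are worth at most $B\theta$ in total.

The late goods of $P$ always have weight at least $3kL$.
Otherwise fewer than $3kL$ of them are worth $\theta$ or more, and the rest are worth less than $3kL\theta$.
Removing fewer than $B+3kL=q-1$ goods from $P$ would then leave less than $(q-1)\theta$, contrary to~\eqref{eq:prefix}.

When a late good $e$ arrives, all deficient bags are shortlisted.
If the own bag is deficient, it therefore gets $e$ with conditional probability $1/k$.
Let $U$ be the current weight of the own bag, and let $V$ be the weight of the late goods so far.
Since $w(e)\le1$, we have
\[
1-\frac{1-\exp(-w(e))}k\le\exp\Big(-\frac{w(e)}{2k}\Big).
\]
So the process that equals $\exp(V/(2k)-U)$ while the own bag is deficient, and $0$ afterwards, is a supermartingale starting at $1$.
If the own bag is still deficient after $P$, the process exceeds $\exp(3L/2-1)\ge\exp(L)$, since $L\ge3$.
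Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
From $\xi\ge n^{-1/3}$ we get $k\le161Ln$ and $q\le650L^2n$.
Since $n\le\exp(L)/4$, $L^2\le\exp(L)$ and $L\ge3$, it follows that $q\le\exp(4L)$.
By Lemma~\ref{lem:congestion} and Markov's inequality, the congested goods of $P$ have weight more than $1/q$ with probability at most $2q^2\exp(-10L)\le\exp(-L)$.

Suppose that this does not happen and that the event of Lemma~\ref{lem:own} occurs.
The goods of $P$ in the own bag have weight at least $1$, and agent $i$ receives all of them that are not congested. Hence
\[
v_i(X_i)\ge(1-1/q)\,\theta=\frac1q\min_{|S|<q-1}v_i(M\setminus S)\ge\varphi_i(q).
\]
A union bound over the agents gives failure probability at most $2n\exp(-L)\le\delta$.
Each arrival requires only sorting $B$ numbers per agent.
\end{proof}

By~\eqref{eq:remove}, $\varphi_i(q)\ge\frac{d-q+1}q\MMS_i^d$ for every $d\ge q$. This yields the following.

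\begin{corollary}\label{cor:ordinal}
With probability at least $1-\delta$, the allocation of Algorithm~\ref{alg:free} is $\frac{d-q+1}q$-$\MMS^d$ for all $d\ge q$ simultaneously.
For $\delta=1/\mathrm{poly}(n)$ we have $q=n+O((n\log n)^{2/3})$.
Every agent then receives her full $\MMS^{2q-1}_i$, and a $(1-o(1))\epsilon$ fraction of $\MMS_i^{\lceil(1+\epsilon)n\rceil}$ for each fixed $\epsilon>0$.
\end{corollary}

\subsection{The Original Maximin Share}

Theorem~\ref{thm:free} can serve all but $o(n)$ agents against the benchmark $\MMS^n$.
The remaining agents can be served by chance.

\begin{theorem}\label{thm:subexp}
There is an online algorithm, using no advance information, that for all large $n$ and every instance returns an $n^{-6}$-MMS allocation with probability at least $\exp(-O(n^{2/3}\log^{5/3}n))$.
\end{theorem}

\begin{proof}
Choose $s=O((n\log n)^{2/3})$ so that Algorithm~\ref{alg:free}, for $n-s$ agents and $\delta=1/2$, has $q\le n$.
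Simulate it on the first $n-s$ agents and all goods, and let $Y_i$ be the simulated bundles.
Independently, \emph{divert} each good with probability $1/n$ to a uniformly random agent of $N$.
All other goods are allocated as in the simulation.
With probability at least $1/2$, every simulated agent has $v_i(Y_i)\ge\varphi_i(n)\ge\MMS_i/n$.
Fix such an outcome of the simulation, and ignore agents with $\MMS_i=0$.

Let $\gamma_i=\MMS_i/n^6$, and call a good \emph{tiny} to $i$ if it is worth less than $\gamma_i$.
Call $i$ \emph{sparse} if her tiny goods are worth less than $\MMS_i/n$ in total.
A sparse agent has a non-tiny good in each of her $n$ maximin bundles, and also in $Y_i$ if she is simulated.
We can thus choose distinct non-tiny \emph{witnesses} for all sparse agents: first from $Y_i$ for the simulated ones, and then greedily for the others.
With probability at least $(1-1/n)^nn^{-2s}\ge n^{-2s}/4$, no witness of the first kind is diverted, and each witness of the second kind is diverted to its agent.

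Condition on this event, and let $i$ be an agent who is not sparse.
Her tiny goods other than the witnesses are worth at least $(n^5-n)\gamma_i\ge n^5\gamma_i/2$.
Each is diverted to her independently with probability $n^{-2}$.
The value she obtains from them has mean $\mu\ge n^3\gamma_i/2$ and variance at most $\gamma_i\mu$.
By Chebyshev's inequality, it is below $\mu/2$ with probability at most $8/n^3$.
So with conditional probability at least $1/2$, every agent receives at least $\gamma_i$.
The overall success probability is at least $n^{-2s}/16$.
\end{proof}

\section{Conclusion and Open Problems}

Randomization gives constant-factor share guarantees for online goods in two settings where deterministic algorithms cannot.
With known shares, it achieves a constant fraction of the MMS, with optimal dependence on the failure probability.
With no information, it achieves a constant fraction of a slightly relaxed share.

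Several questions remain.
First, the constant in Theorem~\ref{thm:main} is presumably far from the best possible.
Second, without information, the optimal expected MMS ratio lies between $\exp(-\tilde O(n^{2/3}))$ and the bound $O(1/\sqrt n)$ of~\cite{AE}, and we do not know whether it is inverse polynomial.
Third, the least $c$ for which the full $1$-out-of-$(c+o(1))n$ share can be guaranteed with high probability lies in $[4/3,2]$.
Finally, it would be interesting to know whether known shares yield a constant ratio for submodular valuations.

\begin{thebibliography}{99}
\small
\bibitem{AE} Y.~Azar and L.~Epstein. On-line machine covering. \emph{Journal of Scheduling}, 1(2):67--77, 1998.
\bibitem{BEF} A.~Berlin, A.~Eden, and Y.~Feldman. Online maximin-share allocation with MMS advice. arXiv:2611.40073, 2026.
\bibitem{Budish} E.~Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. \emph{Journal of Political Economy}, 119(6):1061--1103, 2011.
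\bibitem{CLL} E.~Carlen, E.~H. Lieb, and M.~Loss. An inequality of Hadamard type for permanents. \emph{Methods and Applications of Analysis}, 13(1):1--17, 2006.
\bibitem{CHKMS} S.~Chawla, Z.~Huang, P.~Kulkarni, R.~Mehta, and P.~Shahkar. Single-or-sample: Online fair allocation for combinatorial agents. arXiv:2609.32286, 2026.
\bibitem{CL} T.~Chen and J.~Long. Randomized online fair division: High-probability and expected realized fairness. arXiv:2609.23577, 2026.
\bibitem{CZ} T.~Chen and H.~Zhu. Online fair division with maximin share information. arXiv:2612.05266, 2026.
\bibitem{CTW} S.~Cohen, N.~Teh, and M.~Wooldridge. Online fair division under an oblivious adversary. arXiv:2609.28333, 2026.
\bibitem{EG} T.~Ezra and T.~Garbuz. Fair share allocations for almost all agents. arXiv:2609.33234, 2026.
\bibitem{HSS} H.~Hosseini, A.~Searns, and E.~Segal-Halevi. Ordinal maximin share approximation for goods. \emph{Journal of Artificial Intelligence Research}, 74, 2022.
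\bibitem{NPT} T.~Y. Neoh, J.~Peters, and N.~Teh. Online fair division with additional information. Preprint, 2025.
\bibitem{NT} T.~Y. Neoh and N.~Teh. Closing gaps in online fair division. arXiv:2609.05310, 2026.
\bibitem{SS} M.~Seddighin and S.~Seddighin. Lower bound for online MMS assignment of indivisible chores. arXiv:2507.12984, 2025.
\bibitem{STWZ} J.~Song, B.~Tao, W.~Wang, and Y.~Zhang. Online MMS allocation for chores. arXiv:2507.14039, 2025.
\bibitem{Woeginger} G.~J. Woeginger. A polynomial-time approximation scheme for maximizing the minimum machine completion time. \emph{Operations Research Letters}, 20(4):149--154, 1997.
\bibitem{ZBW} S.~Zhou, R.~Bai, and X.~Wu. Multi-agent online scheduling: MMS allocations for indivisible items. In \emph{ICML}, 2023. arXiv:2304.13405.
\end{thebibliography}

\end{document}
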